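\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,tikz}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\kKS}{k_{\mathrm{KS}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Bin}{Bin}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Problem}
\renewcommand{\paragraph}[1]{\vskip 4pt plus1pt \noindent \textbf{#1}}

\title{When is a dense subgraph robustly identifiable?\\ A staircase threshold in the semi-random model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
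In the semi-random planted dense subgraph model, a hidden set of $k$ vertices has internal edge probability $p$, the edges leaving it appear independently with probability $q$, and an adversary chooses all other edges. Steinhardt (2017) showed that for cliques the information-theoretic recovery threshold is $\tilde\Theta(\sqrt n)$, and conjectured that in general it is $\tilde\Theta(\sqrt{n(p+q)}/(p-q))$. We determine the threshold for all $p$ and $q$, up to a factor $n^{o(1)}$. When $p/q$ is bounded and the threshold is at most $n^{1-\Omega(1)}$, we determine it up to a constant factor and confirm the conjecture. When $p$ and $q/p$ are both polynomially small, the conjecture fails by a polynomial factor, and the true threshold is a staircase with infinitely many steps. The staircase never drops below the Kesten--Stigum threshold, above which the non-robust problem is solvable in polynomial time. It meets that threshold at its corners and is polynomially larger between them. Our lower bounds rest on a way to make the boundaries of many overlapping communities look random all at once.
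\end{abstract}

\section{Introduction}

A planted clique can be found by exhaustive search once its size is about $2\log_2 n$, while efficient algorithms need size about $\sqrt n$. \citet{steinhardt2017} showed that this picture changes if an adversary controls the edges that do not touch the clique. Below size $\sqrt n$ the clique then cannot be identified at all. So the \emph{statistical} threshold of the robust problem lands on the \emph{computational} threshold of the classical one.

Is this a general law or an accident of cliques? The natural test is the planted dense subgraph problem, where the hidden set has density $p$ and its boundary has density $q$. Steinhardt conjectured that the robust threshold there is
\begin{equation}\label{eq:conj}
\tilde\Theta\bigg(\sqrt{\frac{n(p+q)}{(p-q)^2}}\bigg),
\end{equation}
a form of the Kesten--Stigum threshold for efficient community detection. We settle this conjecture and find the threshold for all densities.

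\begin{theorem*}[informal]
If $p/q$ is bounded, the threshold in the semi-random model has order $\sqrt{p(1-q)\,n\log n}/(p-q)$. If $p\ge 2q$, then up to a factor $n^{o(1)}$ it is $k^*=\inf_{j\ge1}k_j$, where
\begin{equation}\label{eq:stair}
k_1=\max\Big\{\frac{nq}{p},\frac1p\Big\},\qquad
k_j=\max\Big\{n\Big(\frac qp\Big)^{j},\ \Big(\frac{n^{j-1}}{p^{j}}\Big)^{\frac1{2j-1}},\ \sqrt n\Big\}\quad(j\ge2).
\end{equation}
\end{theorem*}

One direction of the law therefore holds at all densities. Up to $n^{o(1)}$ factors in $k$, whenever the subgraph is robustly identifiable, the classical problem can be solved in polynomial time. The converse holds for comparable densities and at the corners of a staircase (Figure~\ref{fig:stair}), but not in between. For example, take $p=n^{-1/2}$ and $q=n^{-3/4}$. Efficient classical recovery is possible from size $n^{5/8}$, formula \eqref{eq:conj} predicts $n^{3/4}$, and the robust threshold is $n^{2/3+o(1)}$.

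\begin{figure}[t]
\centering
\begin{tikzpicture}[x=18cm,y=14cm,font=\small]
\draw[->] (0,0.46)--(0.63,0.46) node[right]{$\log_n(p/q)$};
\draw[->] (0,0.46)--(0,0.79) node[above]{$\log_n k$};
\draw[dotted,thick] (0,0.75)--(0.6,0.75) node[above left]{conjectured threshold};
\draw[dashed] (0,0.75)--(0.5,0.5);
\draw[very thick,blue] (0.6,0.5)--(0.5,0.5)--(0.3333,0.6667)--(0.1667,0.6667)--(0.15,0.7)--(0.1,0.7)--(0.0952,0.7143)--(0.0714,0.7143)--(0.0694,0.7222)--(0.0556,0.7222)--(0.0545,0.7273)--(0.0455,0.7273)--(0,0.75);
\node[blue] at (0.47,0.64){robust threshold $k^*$};
\node at (0.2,0.585){Kesten--Stigum};
\foreach \x/\l in {0.1/{\frac1{10}},0.1667/{\frac16},0.3333/{\frac13},0.5/{\frac12}} \node[below] at (\x,0.46){$\l$};
\foreach \y/\l in {0.5/{1/2},0.6667/{2/3},0.75/{3/4}} \node[left] at (0,\y){$\l$};
\end{tikzpicture}
\caption{The thresholds for $p=n^{-1/2}$. Exact recovery is possible above the staircase, and even weak recovery is impossible below it. The steps accumulate at the left edge.}
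\label{fig:stair}
\end{figure}

\subsection*{The Model}

A set $S$ of $k$ vertices is chosen uniformly from $[n]$. Each pair inside $S$ is an edge with probability $p$, and each pair between $S$ and $[n]\setminus S$ is an edge with probability $q$, all independently. We call the second group of pairs the \emph{cut} of $S$. An adversary sees $S$ and all of these edges, and then chooses the graph on $[n]\setminus S$, possibly at random. The resulting graph is $G$.

The parameters $k,p,q$ may depend on $n$ and are known. We assume $0<q<p\le1$. The case $p<q$, which includes planted independent sets, follows by complementing $G$. Logarithms are natural, and we write
\[
r=\frac pq,\qquad \gamma=\frac{(p-q)^2}{p(1-q)}\le 1 .
\]
When $q$ is bounded away from $1$, formula \eqref{eq:conj} is $\tilde\Theta(\sqrt{n/\gamma})$.

\subsection*{Motivation, Background, and Related Work}

The model asks whether a community can be recognized from its own edges and its boundary, with no assumption about the rest of the network. It goes back to \citet{feige2001}, following \citet{blum1995}. The version above was studied by \citet{charikar2017}.

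The closest earlier work is \citet{steinhardt2017}. For $p=1$ and $q=\frac12$, he proved that recovery is impossible when $k=o(\sqrt n)$ and possible when $k=\omega(\sqrt{n\log n})$. He also remarked that the upper bound in \eqref{eq:conj} can be proved in the same way, using ideas of \citet{steinhardt2018}. We know of no published lower bound for general densities that exploits the adversary, and of no upper bound that improves polynomially on \eqref{eq:conj}.

Later work has concentrated on efficient algorithms for cliques. The required size fell from about $n^{2/3}$ \citep{charikar2017,mckenzie2020} to $n^{1/2+\eps}$ \citep{buhai2023}, then to $O(\sqrt n\log^2n)$ \citep{blasiok2024}, and then to $O(\sqrt{n\log n})$ \citep{guruswami2025}.

In the classical model, where the outside edges also appear independently with probability $q$, \citet{chen2016} showed that a convex program recovers $S$ exactly when
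\begin{equation}\label{eq:cx}
(p-q)^2k^2\ \ge\ C\big(p(1-q)k\log n+q(1-q)n\big).
\end{equation}
For $p\ge2q$ this is, up to a logarithm, the Kesten--Stigum threshold
\[
\kKS=\max\{1/p,\ \sqrt{nq}/p\}.
\]
For $k\ge\sqrt n$ it is believed to be the limit of efficient recovery, and \citet{schramm2022} give low-degree evidence for this.

\paragraph{Other related work.}
\citet{khanna2020} give algorithms for related models in which the graph outside $S$ is assumed to contain no comparably dense part. Monotone adversaries, who can only make changes that appear helpful, are studied by \citet{moitra2016}, \citet{brennan2020} and \citet{elimelech2025}. These models exclude the overlapping communities that drive our results.

\subsection*{Recovery Criterion}

The adversary can plant further communities disjoint from $S$, so the graph alone cannot determine $S$. As in \citet{steinhardt2017}, the estimator also receives a vertex $v$, drawn uniformly from $S$ after $G$ is fixed. Accuracy is measured by the Jaccard index $J(S,\hat S)=|S\cap\hat S|/|S\cup\hat S|$.

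We say that \emph{exact recovery is possible} if some estimator $\hat S(G,v)$ equals $S$ with probability $1-o(1)$ against every adversary. We say that \emph{weak recovery is impossible} if there is an adversary against which every estimator has $\bE[J(S,\hat S)]=o(1)$. Throughout we assume $k\to\infty$.

\subsection*{Results and Techniques}

Our first theorem covers comparable densities.

\begin{theorem}\label{thm:dense}
For every $c>0$ there is a constant $B$ such that the following holds when $k\le n^{1-c}$ and $r\le n^{o(1)}$. If $k^2\gamma=o(r^{-B}n\log n)$, then weak recovery is impossible. If $k^2\gamma=\omega(n\log n)$, then exact recovery is possible.
\end{theorem}

For bounded $r$ the two conditions match, and the threshold is $\Theta(\sqrt{n\log(n)/\gamma})$. For polylogarithmic $r$, and $q$ bounded away from $1$, the theorem proves \eqref{eq:conj} in the stated range of $k$. The case $p=1$, $q=\frac12$ gives the threshold $\sqrt{n\log n}$ that Steinhardt conjectured for cliques. Our main result treats all larger ratios.

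\begin{theorem}\label{thm:stair}
Let $p\ge2q$, let $k^*=\inf_jk_j$ with $k_j$ as in \eqref{eq:stair}, and fix $\eps>0$. If $k\le n^{-\eps}\min\{k^*,n\}$, then weak recovery is impossible. If $k\ge n^{\eps}k^*$, then exact recovery is possible.
\end{theorem}

Both upper bounds survive if the adversary may also delete edges of the cut and add edges inside $S$, as in the model of Feige and Kilian. The lower bounds use neither power. The next proposition, proved in Appendix~\ref{app:compare}, locates $k^*$ between the other two thresholds.

\begin{proposition}\label{prop:compare}
Let $p\ge2q$ and $np\ge1$.
\begin{enumerate}
\item[(a)] We have $\kKS\le k^*\le\sqrt{n/p}$.
\item[(b)] If $1/p$, $np$ and $r$ are all $n^{\Omega(1)}$, then $k^*\le n^{-\Omega(1)}\sqrt{n/p}$. In particular, \eqref{eq:conj} is false.
\item[(c)] Let $p=n^{-\alpha}$ and $r=n^\rho$ for constants $\alpha\ge0$ and $0<\rho\le1-\alpha$. If $(1-\alpha)/\rho$ is an odd integer and $\kKS\ge\sqrt n$, then $k^*=\kKS$. If $(1-\alpha)/\rho$ is not an odd integer, then $k^*\ge n^{\Omega(1)}\kKS$.
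\end{enumerate}
\end{proposition}

\paragraph{Where the steps come from.}
For $v$ to be ambiguous it must lie in many plausible communities. A counting argument then forces these communities to overlap in about $\ell=k^2/n$ vertices. Suppose $S'$ overlaps $S$ in such a set, and count the vertices with $j$ neighbors in the overlap. The community $S'$ has about $k(\ell p)^j$ of them, while the random cut of $S$ supplies about $n(\ell q)^j$. The first count is the larger one when $k>n(q/p)^j$. Even then the adversary can escape if the first count is below $\ell$, by leaving a small part of the overlap out. This escape is closed when $k$ exceeds
\begin{equation}\label{eq:cj}
c_j=\Big(\frac{n^{j-1}}{p^j}\Big)^{\frac1{2j-1}}=\sqrt{\frac np}\,(np)^{-\frac1{4j-2}},
\qquad\text{equivalently}\qquad
\Big(\frac k{c_j}\Big)^{2j-1}=kp\Big(\frac{k^2p}n\Big)^{j-1}>1 .
\end{equation}
For $j\ge2$ we also need $\ell\ge1$. These are the three terms of $k_j$. The steps appear because $j$ is an integer.

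\paragraph{Lower bound construction.}
Following Steinhardt, we index the communities by lines in a finite geometry. The difficulty is that every community needs a random-looking cut, and each edge lies in several cuts. In his construction, communities share single vertices and a small adjustment of the edge probability is enough. Our overlaps can have polynomial size, so higher-order correlations must be cancelled as well.

We cancel them with \emph{free} vertices that belong to no community. The edges of the free vertices supply whatever is missing from a random cut, and we copy one list of such edges onto every community. For the staircase we add two further ingredients. One is a gluing procedure that removes rare dense patterns from the overlaps without changing the law of any community. The other is a triangle-free geometry, taken from \citet{behrend1946} and \citet{ruzsa1978}.

\paragraph{Upper bound.}
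We turn the count above into a test. Two sets that pass it have small intersection, and the packing argument of \citet{steinhardt2017} then finishes the proof. The estimator uses exhaustive search, and we make no claim of efficiency.

\subsection*{Open Problems}

\begin{open}
For which $p$ and $q$ is there a polynomial-time algorithm for the semi-random model at size $k^*n^{o(1)}$?
\end{open}

For each fixed $j$, our upper bound holds from size $200k_j\log n$. The lower bound of Theorem~\ref{thm:stair} is less precise, partly because the triangle-free geometry wastes more than a polylogarithmic factor.

\begin{open}
Does the lower bound of Theorem~\ref{thm:stair} hold with a polylogarithmic factor in place of $n^{\eps}$?
\end{open}

\section{Masking with Free Vertices}\label{sec:mask}

Given an ordered set of $k$ vertices, the \emph{column} of an outside vertex is the vector in $\{0,1\}^k$ that records its neighbors in the set. In the model the $n-k$ columns are independent with law $Q=\Ber(q)^k$. Our main tool completes a prescribed collection of columns with other laws to an almost perfect sample from $Q$.

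\begin{proposition}\label{prop:mask}
Let $k\le n/4$. Let $P_\theta$, for $\theta$ in a finite set $\Theta$, be distributions on $\{0,1\}^k$ with densities $L_\theta=P_\theta/Q$. Let $M\ge10\log n$, and let $N_\theta\le M$ and $N_0\le n/4$ be nonnegative integers. Put
\[
w=\frac{4M}n,\qquad Y=w\sum_{\theta}L_\theta,\qquad \Delta=\bE_Q\big[(Y-\tfrac12)_+\big],
\]
and assume $w|\Theta|\le\frac14$. Then there is a random list $\xi$ of $n-k-N_0-\sum_\theta N_\theta$ vectors with the following property. Independently of $\xi$ and of each other, draw $N_0$ vectors from $Q$ and $N_\theta$ vectors from each $P_\theta$. Append $\xi$ and shuffle uniformly. The result is within total variation distance $n\Delta+o(1)$ of $Q^{n-k}$.
\end{proposition}

\begin{proof}
Let $W=w|\Theta|=\bE_Q[Y]$. Then $P_*=(\frac12-Y)_+Q/(\frac12-W+\Delta)$ is a probability distribution. Consider the mixture
\[
Q'=\tfrac12Q+w\sum_\theta P_\theta+(\tfrac12-W)P_*\;=\;Q+(Y-\tfrac12)_+Q-\Delta P_* .
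\]
The second expression shows that $Q'$ is within distance $\Delta$ of $Q$.

Draw $n-k$ independent samples from $Q'$, and label each by its component: $0$, $\theta$ or $*$. Label $0$ has expected count at least $3n/8$, and each label $\theta$ has expected count at least $3M$. Also $|\Theta|\le n$. By the Chernoff bound, with probability at least $1-e^{-\Omega(n)}-ne^{-3M/8}=1-o(1)$, label $0$ occurs at least $N_0$ times and each $\theta$ occurs at least $N_\theta$ times.

Condition on this event. Remove the first $N_0$ samples labeled $0$ and the first $N_\theta$ samples labeled $\theta$, and let $\xi$ be the remaining list. Given the labels, the removed samples are independent of $\xi$ and of each other, and their laws do not depend on the labels. So the shuffled list in the statement has the law of the shuffled sample from $Q'$, conditioned on an event of probability $1-o(1)$.
\end{proof}

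To bound $\Delta$ we use two standard moment inequalities \citep{rosenthal1970}. For $t\ge2$ and independent $X_1,\dots,X_g$,
\begin{align}
\Big\|\sum X_i\Big\|_t&\le C_t\sqrt g\,\max_i\|X_i\|_t &&\text{if all }\bE X_i=0,\label{eq:mz}\\
\bE\Big(\sum X_i\Big)^t&\le C_t\Big(\Big(\sum\bE X_i\Big)^t+\sum\bE X_i^t\Big) &&\text{if all }X_i\ge0.\label{eq:ros}
\end{align}
We also use two forms of the Chernoff bound. A binomial variable $X$ with mean $\mu$ satisfies $\bP[X\le\mu/2]\le e^{-\mu/8}$, and $\bP[X\ge x]\le2^{-x}$ for $x\ge6\mu$.

\paragraph{From overlapping communities to an adversary.}
Both lower bounds end with the following lemma.

\begin{lemma}\label{lem:adv}
Fix $K$. Let $G$ be a random graph on $n$ vertices, and let $(S_\lambda)$ be random ordered $k$-sets of its vertices, indexed by a fixed finite set. Suppose the following hold uniformly in $\lambda$.
\begin{enumerate}
\item[(a)] The pair consisting of $G[S_\lambda]$ and the shuffled list of its $n-k$ columns is within total variation distance $o(1)$ of $G(k,p)\otimes Q^{n-k}$.
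\item[(b)] With probability $1-o(1)$, a uniform vertex of $S_\lambda$ lies in exactly $K$ of the sets, and these are disjoint apart from a common part of size $o(k)$.
\end{enumerate}
Then there is an adversary against which every estimator has $\bE[J(S,\hat S)]\le1/K+o(1)$.
\end{lemma}

\begin{proof}
Relabel the vertices uniformly at random. Choose $\lambda$ uniformly, put $S=S_\lambda$, and choose $v$ uniformly from $S$. Call the resulting law $P_0$.

Given $G$, the whole family and $v$, the index $\lambda$ is uniform among those with $v\in S_\lambda$. On the event in (b), every set $\hat S$ satisfies $\sum_{S_\lambda\ni v}|S_\lambda\cap\hat S|\le|\hat S|+o(k)$. Since $|S_\lambda\cup\hat S|\ge\max\{k,|\hat S|\}$, we get $\bE_{P_0}[J]\le1/K+o(1)$.

Now let the adversary sample the outside graph from its conditional law under $P_0$, given $S$, the graph on $S$ and the cut. (It acts arbitrarily if these data have probability zero under $P_0$.) By (a), the resulting law of $(S,G,v)$ is within $o(1)$ of $P_0$.
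\end{proof}

If the lemma applies for arbitrarily large fixed $K$, then letting $K$ grow slowly with $n$ shows that weak recovery is impossible.

\paragraph{Designs.}
Both constructions use a finite abelian group $\Gamma$, a set $A\subseteq\Gamma$ of $s\le k$ \emph{positions}, and a set of $K$ \emph{slopes}. The \emph{cells} are the pairs $(x,a)\in\Gamma\times A$. The \emph{line} with slope $d$ and intercept $y\in\Gamma$ is $\{(y+da,a):a\in A\}$. Every cell lies on $K$ lines, and every line has one cell at each position. In both constructions, two distinct lines share at most one cell.

Put $\ell=\lceil k/s\rceil$, and partition $[k]$ into parts $T_a$, $a\in A$, of size at most $\ell$. The \emph{slots} of the cell $(x,a)$ are the pairs $(x,i)$ with $i\in T_a$, and we call $i$ the \emph{index} of the slot. Each line has exactly one slot of each index $i\in[k]$. This is what allows a single list $\xi$ to serve all lines at once.

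\section{Lower Bound: Warm-Up}\label{sec:warm}

We first prove the lower bound of Theorem~\ref{thm:dense}. We may assume $c\le\frac12$. Put $t=\lceil9/c\rceil$ and $B=2t$, and fix a power of two $K$.

\paragraph{The graph.}
Let $s$ be the largest power of two with
\[
s\le\min\Big\{k,\ \frac n{32k},\ \sqrt{\frac n{160\log n}}\Big\}.
\]
Then $s\to\infty$, so $\ell=o(k)$. Take $\Gamma=A=\bF_s$, and let the slopes form an additive subgroup $D\subseteq\bF_s$ of order $K$.

The $sk$ slots are the \emph{core} vertices, and the slots on each line form a community. Independently for each pair of core vertices, we add an edge with probability $p$ if they lie in a common community, and with probability $q$ otherwise. The other $n-sk$ vertices are free. Given a list $\xi$ with one vector $\xi_u$ for each free vertex $u$, we join $u$ to every slot whose index $i$ has $\xi_u(i)=1$. Condition (b) of Lemma~\ref{lem:adv} is immediate.

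\paragraph{The cut of a community.}
Fix the line with slope $d$ and intercept $y$. A cell off this line has the form $(y+da+e,a)$ with $e\ne0$. The line through this cell with slope $d'\ne d$ meets the fixed line at position $a+e/(d-d')$. As $d'$ varies, $d-d'$ runs over $D\setminus\{0\}$. So the positions reached form the set
\[
Z_{a,e}=\{a+e/f: f\in D\setminus\{0\}\}.
\]
A vertex in this cell therefore has a column with law $P_{a,e}$, whose coordinates are independent, with law $\Ber(p)$ on $\bigcup_{a'\in Z_{a,e}}T_{a'}$ and $\Ber(q)$ elsewhere.

There are $|T_a|$ such vertices for each pair $(a,e)$. Their columns are independent of each other and of the graph on the community. Neither these laws nor their multiplicities depend on the line.

Apply Proposition~\ref{prop:mask} with $\Theta=\{(a,e):e\neq0\}$, $N_{a,e}=|T_a|$, $N_0=0$ and $M=\max\{\ell,10\log n\}$. Since $\ell\le2k/s$, the choice of $s$ gives $w|\Theta|\le\frac14$. Use the resulting list $\xi$ for the free vertices, independently of the core graph. Then condition (a) holds for every line, provided that $\Delta=o(1/n)$.

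\paragraph{Bounding $\Delta$.}
The density $L$ of $\Ber(p)$ with respect to $\Ber(q)$ takes values in $[0,r]$, and has mean $1$ and variance $r\gamma$. Taylor's theorem gives $\bE[L^t]\le1+t^2r^{t-1}\gamma$. Each $L_{a,e}$ is a product of at most $K\ell$ independent copies of $L$. We claim that for large $n$,
\begin{equation}\label{eq:moment}
\bE_Q[L_{a,e}^t]\le n .
\end{equation}
If $s>k/2$, then $\ell\le2$ and $L_{a,e}^t\le r^{2Kt}=n^{o(1)}$. Otherwise $\ell=O(k^2/n+k\sqrt{\log(n)/n})$. Writing $\eta=k^2\gamma/(n\log n)=o(r^{-2t})$ and using $\gamma\le1$, we get $\gamma\ell=O((\eta+\sqrt\eta)\log n)$. Hence $t^2r^{t-1}\gamma K\ell=o(\log n)$, which proves \eqref{eq:moment}.

For fixed $e$, each set $Z_{a,e}$ meets fewer than $K^2$ of its translates. So the $s$ values of $a$ can be split into $K^2$ classes, within each of which the variables $L_{a,e}$ are independent. Apply \eqref{eq:mz} to each class, and sum over the classes and over $e$. This gives
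\[
\|Y-\bE Y\|_t=O\big(ws^{3/2}n^{1/t}\big).
\]
Moreover,
\[
ws^{3/2}\le\frac{8k\sqrt s}n+\frac{40s^{3/2}\log n}n\le2\sqrt{k/n}+n^{-1/5}\le n^{-c/3}
\]
for large $n$. Since $\bE Y\le\frac14$, we conclude that
\[
\Delta\le4^t\,\bE|Y-\bE Y|^t=O(n^{1-ct/3})=O(n^{-2}).
\]
Lemma~\ref{lem:adv} now proves the lower bound of Theorem~\ref{thm:dense}.

\section{Lower Bound: Full Argument}\label{sec:full}

We now prove the lower bound of Theorem~\ref{thm:stair}. When $r$ is large, a vertex with several neighbors in one cell has a column that is far too unlikely under $Q$ to be masked. Such vertices are rare, but they do occur. Conditioning them away would change the law inside the communities. Instead we sample the communities first, and let them share only those vertices that cause no trouble.

\paragraph{Parameters.}
Fix $K\ge2$. We may assume $\eps<\frac12$. Put
\[
\delta=\eps/4,\qquad s=\min\{k,\lfloor n^{1-2\delta}/k\rfloor\}.
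\]
Since $k\le n^{1-\eps}$, we have $s\to\infty$ and $\ell=o(k)$. If $\ell\ge2$, then $k^2>n^{1-2\delta}$ and $\ell\le4k^2/n^{1-2\delta}$.

Let $j$ be the least positive integer such that $kr^j>n^{1-2\delta}$ or $j=j_0$, where $j_0=\lceil2/\eps\rceil+1$. Then
\begin{equation}\label{eq:safe}
kr^{j-1}\le n^{1-2\delta}.
\end{equation}
Write $\beta=kp(\ell p)^{j-1}$. The next lemma is the only place where the formula for $k^*$ is used.

\begin{lemma}\label{lem:cases}
For large $n$, either (I) $\ell=1$ and $j\ge2$, or (II) $\ell p\le n^{-\eps}$ and $\beta\le n^{-\eps}$.
\end{lemma}

\begin{proof}
If $j<j_0$, then $nr^{-j}<kn^{\eps}\le k^*\le k_j$. So in this case the first term in the maximum defining $k_j$ is not the largest.

If $j=1$, it follows that $kn^\eps\le1/p$. Then $\ell p\le kp=\beta\le n^{-\eps}$.

It remains to treat $j\ge2$ and $\ell\ge2$. We have $\min\{k^*,n\}\le\sqrt{n/p}$. This is Proposition~\ref{prop:compare}(a) if $np\ge1$, and it is trivial otherwise. Hence $\ell p\le4n^{2\delta}k^2p/n\le4n^{2\delta-2\eps}\le n^{-\eps}$.

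If $j=j_0$, then $\beta\le n^{1-\eps(j_0-1)}\le n^{-\eps}$. If $j<j_0$, note that also $\sqrt n<kn^\eps$. So $kn^\eps\le k_j=c_j$, and \eqref{eq:cj} gives
\[
\beta\le(4n^{2\delta})^{j-1}(k/c_j)^{2j-1}\le(4n^{2\delta})^{j-1}n^{-\eps(2j-1)}\le n^{-\eps}.\qedhere
\]
\end{proof}

\paragraph{A triangle-free design.}
We use Behrend's construction. Let $m=\lceil4/\delta\rceil+2$ and $H=\lceil(ms)^{1/(m-2)}\rceil$. The squared norm takes at most $mH^2$ values on $\{1,\dots,H\}^m$. So some sphere centered at the origin contains $s$ of these points, and we let $A$ be such a set of $s$ points. Take $\Gamma=(\bZ/KH\bZ)^m$, with slopes $0,\dots,K-1$. For large $n$,
\begin{equation}\label{eq:gamma}
|\Gamma|=O(s^{m/(m-2)})\le sn^{\delta}.
\end{equation}

\begin{lemma}\label{lem:tri}
Two distinct lines share at most one cell. If a cell is not on a line $\lambda$, then at most one line through that cell meets $\lambda$.
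\end{lemma}

\begin{proof}
Distinct lines with equal slopes are disjoint. If lines with slopes $d\ne d'$ meet at positions $a$ and $a'$, then $(d-d')(a-a')=0$ in $\Gamma$. The coordinates of this vector have absolute value below $KH$, so $a=a'$.

Now suppose that three lines with slopes $d_1<d_2<d_3$ meet pairwise, at positions $a_{12},a_{23},a_{13}$. Eliminating the intercepts gives
\[
(d_2-d_1)a_{12}+(d_3-d_2)a_{23}=(d_3-d_1)a_{13}\quad\text{in }\Gamma .
\]
Both sides have coordinates in $[1,KH)$, so the identity holds in $\bZ^m$. A point of a sphere is not a proper convex combination of two distinct points of that sphere. Hence the three positions coincide, and the three lines pass through one cell. This gives the second claim.
\end{proof}

\paragraph{Stars.}
Let $\pi=(p-q)/(1-q)\le p$. The union of independent graphs with densities $q$ and $\pi$ has density $p$. For each line $\lambda$, sample an independent graph $F_\lambda\sim G(k,\pi)$ on $[k]$.

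For $a\in A$ and $i\in[k]\setminus T_a$, the \emph{star} of $i$ at position $a$ is the set of neighbors of $i$ in $T_a$, in the graph $F_\lambda$. A star is \emph{large} if it has at least $j$ elements, and \emph{small} otherwise. In case (I) there are no large stars. In case (II) a star is large with probability at most $(\ell p)^j\le\frac12$.

Put $z=0$ in case (I), and $z=\lceil6\ell\beta+10\log n\rceil$ in case (II). Let $n_a=\max\{0,k-|T_a|-z\}$. For each line and each position $a$, \emph{retain} the first $n_a$ small stars at $a$, in order of $i$, or all small stars if there are fewer. \emph{Discard} all other stars at $a$. Thus every large star is discarded, and at most $z$ small stars are discarded. Discarding these extra stars makes the number of retained stars deterministic, except on a rare event.

Indeed, in case (II) the expected number of large stars at $a$ is at most $k(\ell p)^j=\ell\beta$. So with probability at least $1-n^{-6}$ there are at most $z$ of them, and then exactly $n_a$ stars are retained. In case (I) this always happens.

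\paragraph{Gluing.}
Consider a slot with index $i\in T_a$. Call it \emph{clean} if, for each of the $K$ lines $\lambda$ through its cell, $i$ has no neighbor in $T_a$ in $F_\lambda$, and $i$ belongs to no discarded star of $F_\lambda$ at position $a$.

In case (I) every slot is clean. In case (II), a given slot fails to be clean with probability at most
\begin{equation}\label{eq:clean}
K(\ell p+\beta+2pz)=o(1).
\end{equation}
The three terms count edges inside $T_a$, large stars, and discarded small stars. For the last term, note that a star conditioned to be small contains $i$ with probability at most $2p$.

We build $G$ in four steps.
\begin{enumerate}
\item Take the disjoint union of the graphs $F_\lambda$. It contains $K$ copies of every slot, one for each line through its cell. For each clean slot, identify these $K$ copies. Let $S_\lambda$ be the image of the vertex set of $F_\lambda$, and call the edges obtained so far \emph{planted}.
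\item By \eqref{eq:gamma} there are at most $K|\Gamma|k\le Kn^{1-\delta}$ vertices so far. Add isolated vertices to reach exactly $\lfloor n/4\rfloor$. These are the core vertices.
\item Add each pair of core vertices as an edge, independently with probability $q$.
\item The remaining vertices are free. Take a list $\xi$, specified below and independent of the previous steps. Join the free vertex $u$ to a clean slot of index $i$ if $\xi_u(i)=1$. Join $u$ to each other core vertex independently with probability $q$.
\end{enumerate}
A clean slot lies in exactly $K$ communities, and these share only the clean slots of its cell. So \eqref{eq:clean} gives condition (b) of Lemma~\ref{lem:adv}.

\paragraph{The cut of a community.}
Fix a line $\lambda$. Suppose another line $\lambda'$ meets it, at position $a$. We say that the stars of $F_{\lambda'}$ at position $a$ \emph{point at} $\lambda$.

Consider a planted edge that comes from $F_{\lambda'}$, with $\lambda'\ne\lambda$, and has an endpoint in $S_\lambda$. That endpoint is a clean slot in the common cell of $\lambda$ and $\lambda'$. By the definition of clean, the edge belongs to a retained star that points at $\lambda$. The center of this star lies in a different cell of $\lambda'$, and hence outside $S_\lambda$. By Lemma~\ref{lem:tri}, distinct stars pointing at $\lambda$ have distinct centers, even after gluing. We conclude two things:
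\begin{itemize}
\item The planted graph on $S_\lambda$ is exactly $F_\lambda$. Hence $G[S_\lambda]\sim G(k,p)$.
\item The center of a retained star pointing at $\lambda$ has planted edges to the clean slots of that star, and to nothing else in $S_\lambda$. No other outside vertex has a planted edge to $S_\lambda$.
\end{itemize}

Let $\mathcal F$ be the following information: the graph $G[S_\lambda]$ and the graph $F_\lambda$; the edges of every $F_{\lambda'}$ inside the parts $T_a$; which stars pointing at $\lambda$ are small; and the contents of the discarded stars pointing at $\lambda$. This information determines which slots of $\lambda$ are clean. With probability $1-o(1)$, it shows exactly $(K-1)n_a$ retained stars pointing at $\lambda$ at each position $a$. Condition on such a value of $\mathcal F$.

The stars pointing at $\lambda$ involve disjoint sets of pairs. These pairs belong neither to $F_\lambda$ nor to any single part $T_a$. So given $\mathcal F$, the retained stars are independent. A retained star at position $a$ has the law $\mu_a$ of a $\pi$-random subset of $T_a$ conditioned to have fewer than $j$ elements.

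Let $P_a$ be the law of the union of a sample from $Q$ and an independent sample from $\mu_a$. Put
\[
N_a=(K-1)n_a,\qquad N_0=\lfloor n/4\rfloor-k-\sum_aN_a .
\]
Given $\mathcal F$, the shuffled columns of $S_\lambda$ can then be generated as follows.
\begin{enumerate}
\item Draw $N_a$ vectors from each $P_a$ and $N_0$ vectors from $Q$. Append $\xi$ and shuffle.
\item In every vector, replace the coordinates of the slots that are not clean by fresh $\Ber(q)$ bits.
\end{enumerate}
The retained stars also influence the gluing in other cells. This affects only which outside vertex carries which column, and so it does not change the shuffled list.

The first step depends neither on $\lambda$ nor on $\mathcal F$, and the second step maps $Q^{n-k}$ to itself. We take $\xi$ from Proposition~\ref{prop:mask}, with $\Theta=A$ and $M=Kk\log n$. Then condition (a) of Lemma~\ref{lem:adv} holds, provided that $ws\le\frac14$ and $\Delta=o(1/n)$.

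\paragraph{Bounding $\Delta$.}
We have $w=4Kk\log(n)/n$. By the choice of $s$ and by \eqref{eq:safe}, for large $n$,
\[
ws\le n^{-\delta},\qquad wr^{j-1}\le n^{-\delta}.
\]
View $x\in\{0,1\}^k$ as a subset of $[k]$. Since $\mu_a(I)\le2p^{|I|}$, the density of $P_a$ satisfies
\[
L_a(x)=\sum_{I\subseteq x\cap T_a,\ |I|<j}\mu_a(I)\,q^{-|I|}\ \le\ 2r^{j-1}\,2^{|x\cap T_a|}.
\]
In both cases of Lemma~\ref{lem:cases} we have $\ell q\le1$. So for $t=\lceil3/\delta\rceil$,
\[
\bE_Q[(wL_a)^t]\le(2n^{-\delta})^t(1+2^tq)^\ell=O(n^{-\delta t}).
\]
The variables $L_a$ are independent under $Q$, because the parts $T_a$ are disjoint. By \eqref{eq:ros},
\[
\Delta\le2^t\,\bE[Y^t]=O\big((ws)^t+sn^{-\delta t}\big)=O(n^{-2}).
\]
Lemma~\ref{lem:adv} now proves the lower bound of Theorem~\ref{thm:stair}.

\section{Upper Bound}\label{sec:upper}

All of our upper bounds follow from one criterion.

\begin{proposition}\label{prop:upper}
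Let $b,h$ be positive integers, and put $\tau_p=\bP[\Bin(b,p)\ge h]$ and $\tau_q=\bP[\Bin(b,q)\ge h]$. Exact recovery is possible if
\[
\text{(i)}\ \ (b-1)n=o(k^2),\qquad
\text{(ii)}\ \ k\tau_p\ge200\,b\log n,\qquad
\text{(iii)}\ \ k\tau_p\ge24\,n\tau_q .
\]
\end{proposition}

\begin{proof}
Let $U,V$ be disjoint vertex sets with $|U|=a$. List $U$ in increasing order, and cut off $\lfloor a/b\rfloor$ consecutive blocks of size $b$. Let $N(U,V)$ count the pairs formed by a vertex of $V$ and a block in which that vertex has at least $h$ neighbors. Put $\mu(a)=\tau_p(k-a)\lfloor a/b\rfloor$.

Call a $k$-set $X$ \emph{good} if, for every $U\subseteq X$ of size $a$ with $b\le a<k$,
\begin{align}
N(U,X\setminus U)&>\mu(a)/2,\label{eq:in}\\
N(U,V)&\le\mu(a)/2\quad\text{for every $V$ disjoint from $X$ with }|V|=k-a.\label{eq:out}
\end{align}
Two distinct good sets $X,X'$ share fewer than $b$ vertices. Otherwise take $U=X\cap X'$ and $V=X'\setminus X$; then \eqref{eq:in} for $X'$ contradicts \eqref{eq:out} for $X$.

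\paragraph{The planted set is good.}
Write $g=\min\{a,k-a\}$. By (ii), $\mu(a)\ge\tau_pkg/(4b)\ge50g\log n$. There are at most $n^g$ subsets $U\subseteq S$ of size $a$. For each one, $N(U,S\setminus U)$ is binomial with mean $\mu(a)$. So \eqref{eq:in} fails for this $U$ with probability at most $n^{-6g}$.

For \eqref{eq:out} with $a\le k/2$, bound $N(U,V)$ by $N(U,[n]\setminus S)$. This is binomial with mean at most $n\tau_q\lfloor a/b\rfloor\le\mu(a)/12$, by (iii). For $a>k/2$, treat each of the at most $n^g$ sets $V$ separately. Then $N(U,V)$ is binomial with mean $\mu(a)\tau_q/\tau_p\le\mu(a)/12$. In both cases the variable exceeds $\mu(a)/2$ with probability at most $2^{-\mu(a)/2}\le n^{-17g}$, and there are at most $n^{2g}$ choices.

Summing over $a$ shows that $S$ is good with probability $1-o(1)$. This event does not depend on the adversary. It is also preserved by deleting cut edges and by adding edges inside $S$.

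\paragraph{The estimator.}
Let $R=\lceil2n/k\rceil\le3n/k$. By (i), any $R$ good sets would cover at least $Rk-\binom R2(b-1)>n$ vertices. So there are fewer than $3n/k$ good sets. If $S$ is good, at most $3n(b-1)/k=o(k)$ of its vertices lie in another good set. The estimator outputs the good set containing $v$ if there is exactly one. It returns $S$ with probability $1-o(1)$.
\end{proof}

With large blocks we recover the upper bound that Steinhardt anticipated.

\begin{corollary}\label{cor:inf}
Exact recovery is possible if $k^2\gamma=\omega(n\log n)$ and $k\gamma=\omega(\log^2n)$.
\end{corollary}

\begin{proof}
Take $b=\lceil20\log(n)/\gamma\rceil$ and $h=\lceil b(p+q)/2\rceil$. Each of $q(1-q)$, $p(1-p)$ and $p-q$ is at most $p(1-q)$. So Bernstein's inequality bounds both $\tau_q$ and $1-\tau_p$ by $e^{-b\gamma/10}\le n^{-2}$. Conditions (i)--(iii) follow.
\end{proof}

In Theorem~\ref{thm:dense} we have $k\le n^{1-c}$, so the first hypothesis of the corollary implies the second. This completes the proof of that theorem. With smaller blocks we obtain the steps.

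\begin{corollary}\label{cor:j}
For each fixed $j\ge1$, exact recovery is possible if $k\ge200\,k_j\log n$.
\end{corollary}

\begin{proof}
For $j=1$, take $b=h=1$. For $j\ge2$, take $h=j$ and
\[
b=\min\Big\{\Big\lfloor\frac{k^2}{n\log n}\Big\rfloor,\ \max\{j,\lfloor1/p\rfloor\}\Big\}.
\]
Condition (i) holds. Since $k\ge\sqrt n\log n$, we have $b\ge j$ for large $n$. Either $b=j$ or $3\le b\le1/p$, so $(1-p)^{b-j}\ge\frac14$. Hence
\[
\tau_p\ge\tfrac14\tbinom bjp^j,\qquad \tau_q\le\tbinom bjq^j .
\]
As $kr^j\ge200n\log n$, this gives (iii).

For (ii), we have $k\tau_p/b\ge kp(bp)^{j-1}/(4j^j)$. Suppose first that $b=\lfloor k^2/(n\log n)\rfloor$. By \eqref{eq:cj}, this bound is
\[
\Omega\big((k/c_j)^{2j-1}/\log^{j-1}n\big)=\Omega(\log^jn),
\]
which suffices. Otherwise $bp\ge\frac12$, and the bound is $\Omega(kp)$. Since $k\le n$, \eqref{eq:cj} gives $(kp)^j\ge(k/c_j)^{2j-1}\ge\log^{2j-1}n$. So $kp\ge\log^{3/2}n$, which again suffices.
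\end{proof}

To finish the proof of Theorem~\ref{thm:stair}, let $k\ge n^\eps k^*$ and choose $j$ with $k_j\le2k^*$. If $j\le1/\eps$, apply Corollary~\ref{cor:j}; only finitely many values of $j$ arise.

If $j>1/\eps$, then \eqref{eq:cj} gives $k_j\ge c_j\ge n^{-\eps/2}\sqrt{n/p}$. Since $p\ge2q$, we have $\gamma\ge p/4$. Therefore $k\gamma\ge k^2\gamma/n\ge n^\eps/16$, and Corollary~\ref{cor:inf} applies.

\appendix

\section{Proof of Proposition~\ref{prop:compare}}\label{app:compare}

Write $\kappa=\sqrt{nq}/p=\sqrt{n/(pr)}$, so that $\kKS=\max\{1/p,\kappa\}$. By \eqref{eq:cj}, for every $x>0$,
\begin{equation}\label{eq:id}
\Big(\frac x\kappa\Big)^{2j}=\Big(\frac x{c_j}\Big)^{2j-1}\cdot\frac x{nr^{-j}} .
\end{equation}

(a) At $x=k_j$ both factors on the right are at least $1$, so $k_j\ge\kappa$. Since $np\ge1$, we have $1/p\le c_j\le\sqrt{n/p}$. The first inequality gives $k^*\ge\kKS$. The second gives $k^*\le\sqrt{n/p}$, because $\sqrt n\le\sqrt{n/p}$ and $nr^{-j}\to0$ as $j\to\infty$.

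(b) Choose a constant $j\ge2$ with $r^j\ge n$. Then each of the three terms in $k_j$ is smaller than $\sqrt{n/p}$ by a factor $n^{\Omega(1)}$. Since $p\ge2q$, formula \eqref{eq:conj} is $\tilde\Theta(\sqrt{n/p})$. Theorem~\ref{thm:stair} gives exact recovery polynomially below this size.

(c) Here $nq\ge1$, so $\kKS=\kappa$. We have $nr^{-j}=c_j$ exactly when $r^{2j-1}=np$, that is, when $(1-\alpha)/\rho=2j-1$. In that case both quantities equal $\kappa$ by \eqref{eq:id}. So $k_j=\kappa$ if $\kappa\ge\sqrt n$, and then $k^*=\kKS$ by (a).

Suppose instead that $(1-\alpha)/\rho$ is not an odd integer. For all $j$ with $(1-\alpha)/(4j-2)\le\rho/4$, we have $c_j\ge n^{\rho/4}\kappa$. For each of the finitely many other $j$, the quantities $nr^{-j}$ and $c_j$ are different powers of $n$. So at $x=k_j$, one factor on the right of \eqref{eq:id} is $n^{\Omega(1)}$ and the other is at least $1$. Hence $k^*\ge n^{\Omega(1)}\kappa$. \qed

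\end{document}
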